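\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\overline{F}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The optimal coefficient for strong cylindricality]{The optimal coefficient in the genus bound\\ for strong cylindricality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ichihara, Kobayashi and Rieck proved that, in a 3-manifold triangulated with $t$ tetrahedra, a closed two-sided essential surface of genus at least $38t$ is strongly cylindrical. We lower this threshold to $t+1$ and show that it cannot be lowered to $t-16$. For closed manifolds we lower it to $t/2+1$. If a closed manifold fibers over the circle with fiber of genus $g\geq t/2+1$, then the monodromy moves a subsurface $Y$ with $-\chi(Y)>g-1-t/2$ off itself. We also show that no function of the hyperbolic volume can serve as a threshold.
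\end{abstract}

\maketitle

Throughout, $M$ is a connected 3-manifold with a finite triangulation. As in~\cite{IKR}, vertices may be ideal or truncated, so all tame manifolds are included, and $t(M)$ is the least number of tetrahedra in such a triangulation. We do not assume that $M$ is orientable or irreducible. The letter $F$ denotes a closed, connected, two-sided essential surface in $M$, and $g(F)=1-\chi(F)/2$. We write $M|F$ for the result of cutting $M$ along $F$, and $F_+,F_-$ for the two copies of $F$ in its boundary. A properly embedded annulus in $M|F$ with boundary in $F_+\cup F_-$ is {\it essential} if it is incompressible and boundary incompressible (and hence not boundary parallel). The surface $F$ is {\it cylindrical} if there is such an annulus, and {\it strongly cylindrical} if there is one whose boundary curves have disjoint images in $F$. For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components.

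The main theorem of Ichihara, Kobayashi and Rieck~\cite{IKR} says that $F$ is strongly cylindrical whenever $g(F)\geq 38t(M)$. We prove:

\begin{theorem}
\label{thm:main}
Let $\T$ be a triangulation of $M$ with $t$ tetrahedra, and let $L$ be the union of its vertex links. A closed, connected, two-sided essential surface $F\subset M$ satisfying
$$-\chi(F)\ \geq\ t+\tfrac12\chi_-(L)$$
is strongly cylindrical. In particular, $F$ is strongly cylindrical if either
\begin{enumerate}
\item $g(F)\geq t+1$, or
\item $g(F)\geq t/2+1$ and no vertex link has negative Euler characteristic.
\end{enumerate}
\end{theorem}

The condition on links in~(2) holds for all triangulations of closed manifolds, and for ideal triangulations of finite volume cusped hyperbolic manifolds.

A fiber is strongly cylindrical exactly when some essential simple closed curve can be isotoped off its image under the monodromy. Our proof displaces more than a curve. A subsurface $Y\subset F$ with essential boundary that is disjoint from its image has $-\chi(Y)\leq g(F)-1$, and this bound is attained up to an error of $t(M)/2$:

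\begin{cor}
\label{cor:fiber}
Let $M$ be a closed manifold that fibers over $S^1$, with fiber $F$ and monodromy $\phi$, and suppose that $g(F)\geq t(M)/2+1$. Then there is a subsurface $Y\subset F$, possibly disconnected, with essential boundary and with
$$-\chi(Y)>g(F)-1-\tfrac12 t(M),$$
such that $\phi(Y)$ can be isotoped off $Y$.
\end{cor}

Theorem~\ref{thm:main}(1) is optimal up to the additive constant, even for hyperbolic manifolds:

\begin{theorem}
\label{thm:sharp}
For every $g\geq2$ there is a compact orientable hyperbolic manifold $M$ with totally geodesic boundary and with $t(M)\leq g+16$ that contains a closed orientable essential surface of genus $g$ which is not cylindrical.
\end{theorem}

Hass~\cite{Hass} bounded the genus of a surface that is not cylindrical in terms of hyperbolic volume. The analogous statement for strong cylindricality is false:

\begin{theorem}
\label{thm:volume}
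There is a constant $C$ with the following property. For every $g\geq2$ such that $2g+1$ is prime, there is a closed orientable hyperbolic manifold $M$ with
$$\mathrm{vol}(M)\leq C\qquad\text{and}\qquad t(M)\leq 5g+C$$
that fibers over $S^1$ with a fiber of genus $g$ which is not strongly cylindrical.
\end{theorem}

Thus the best coefficient of $t(M)$ in the theorem of~\cite{IKR} is exactly $1$. If one restricts to closed manifolds, the best coefficient lies between $1/5$ and $1/2$; we do not determine it.

\begin{remark}
These results are related to earlier work as follows.
\begin{enumerate}
\item Schleimer~\cite{Schleimer} showed that, in a closed orientable irreducible manifold, a surface of genus at least two that is not strongly cylindrical is isotopic to a fundamental normal surface. This gives finiteness, but no linear bound. The bound $38t(M)$ of~\cite{IKR} is the best earlier one known to us.
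\item Eudave-Mu\~noz and Neumann-Coto~\cite[Proposition~1]{EC} showed that if $M$ is closed and $F$ is not cylindrical, then $g(F)\leq(t+1)/2$. Theorem~\ref{thm:main}(2) gives the same bound when $F$ is only assumed not to be strongly cylindrical. The results of~\cite{EC} and~\cite{Hass}, and the sharper volume bound of Agol, Storm and Thurston~\cite{AST}, give no information about fibers, which are cylindrical.
\item We take from~\cite{EC} the count of good and bad edges on the two sides of $F$. Weight reductions like that of Claim~\ref{clm:trivial} appear in~\cite{EC} and~\cite{Schleimer}. We take from~\cite{IKR}, which builds on work of Kobayashi and Rieck, the ideas of coloring parallel sheets alternately and of saving a factor of two by the choice of coloring. What is new is to color by independent random bits attached to {\it oriented} edges, to use the colors only between $F_+$ and $F_-$, and to charge the parts of $F$ that face a vertex to $\chi_-(L)$. With these choices, embeddedness of the annulus costs nothing.
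\item Schleimer~\cite[Section~2]{Schleimer} gave periodic maps of every genus under which each essential curve meets its image. For Theorem~\ref{thm:volume} we use a different periodic map, for which this property can be read from homology and so survives a separating Dehn twist. The use of an irreducible characteristic polynomial there follows Casson and Bleiler~\cite{CB}.
\end{enumerate}
\end{remark}

\section{Set-up for the proof of Theorem~\ref{thm:main}}
\label{sec:setup}

In this section $\chi(F)<0$, so $\pi_1(F)$ is torsion free. By the loop theorem it injects into $\pi_1(M)$. Truncate all the vertices of $\T$, and identify $L$ with the union of the $4t$ truncation triangles.

\begin{lemma}
\label{lem:L}
$\chi_-(L)<2t$.
\end{lemma}

\begin{proof}
Suppose that a component of $L$ has $f$ triangles, $v$ vertices and $b$ boundary edges. It has $(3f+b)/2$ edges, and $v\geq\max\{1,b\}$. Hence it has $-\chi=(f+b)/2-v<f/2$. Now sum over the components.
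\end{proof}

Since $M$ may be reducible, isotopy alone may not suffice to make $F$ normal. A {\it disk swap} replaces a disk $D\subset F$ by a disk $D'$ with $D'\cap F=\del D'=\del D$. It is reversible, and it preserves the homeomorphism type, two-sidedness and $\pi_1$-injectivity. These are the only properties of $F$ that we use.

\begin{lemma}
\label{lem:swap}
Let $F'$ be obtained from $F$ by a disk swap. If $F'$ is strongly cylindrical, then so is $F$.
\end{lemma}

\begin{proof}
Let $A'$ be an essential annulus for $F'$ that is embedded in $M$. We may assume that $\del A'$ misses $D'$. Then $A'\cap D$ consists of circles, and these bound disks in $A'$ because the core of $A'$ is nontrivial in $\pi_1(M)$. Disk swaps on $A'$ along innermost subdisks of $D$ yield an embedded annulus $A$ with $A\cap F=\del A=\del A'$. Its core is nontrivial, so it is incompressible.

Up to isotopy, the complex $F\cup A$ is obtained from $F'\cup A'$ in finitely many steps. Each step replaces a disk $E$ that misses $\del A$ by a disk $E'$ that meets the complex only in $\del E'=\del E$. Suppose that the annulus has a boundary compressing disk $\Delta$ after such a step. Isotope $\del\Delta$ off $E'$. Then $\Delta\cap E$ consists of circles, which can be removed by disk swaps on $\Delta$. So the annulus was boundary compressible before the step. Since $A'$ is boundary incompressible, so is $A$.
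\end{proof}

The {\it weight} of $F$ is $|F\cap\T^{(1)}|$. For an incompressible surface, Haken's normalization procedure uses only isotopies and disk swaps, and it never increases weight. From now on we therefore assume that $F$ is normal and has least weight among the surfaces obtained from it by isotopies and disk swaps.

Let $N$ be the union of the truncated tetrahedra, cut along $F$, and put $\FF=F_+\sqcup F_-$. The surface $\FF\sqcup L\subset\del N$ is divided into normal disks and truncation triangles. The cells of $\T$ are cut up as follows.
\begin{itemize}
\item Each edge is cut into {\it segments}.
\item Each face is cut into one {\it hexagon} and some {\it rectangles}. The sides of a rectangle are two segments and two edges of $\FF\sqcup L$.
\item Each tetrahedron is cut into {\it blocks} and {\it cores}. A block is the product region between two adjacent parallel disks, one of which may be a truncation triangle.
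\end{itemize}
A tetrahedron without quadrilaterals has one core, bounded by four triangles and four hexagons. A tetrahedron with quadrilaterals has two cores, called {\it prisms}. A prism is bounded by one quadrilateral, two triangles, two hexagons and two rectangles. Each of its rectangles joins one of its triangles to the quadrilateral, and the quadrilateral and the triangles each have exactly two sides on the hexagons.

In each tetrahedron, draw parallel diagonals in all the quadrilaterals of $F$. Divide each block between two quadrilaterals into two triangular blocks by a further rectangle joining the diagonals. A quadrilateral of $\FF$ that lies on a prism is left undivided. The 1-skeleta of $F_+$ and $F_-$ are then subgraphs of a single graph in $F$, formed by the normal arcs and the diagonals.

A segment is {\it outer} if it has an end on $L$, {\it returning} if both ends are on $F_+$ or both are on $F_-$, and {\it crossing} if it joins $F_+$ to $F_-$. All the segments of a rectangle or block have the same type, so these words apply to rectangles and blocks as well. Each vertex of $\FF$ is an end of exactly one segment.

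Next we color the points of $F\cap\T^{(1)}$. Fix a coorientation of $F$. For each oriented edge $\vec e$ of $\T$ choose $\epsilon(\vec e\,)\in\mathbb{Z}/2$, uniformly and independently; thus every edge carries two bits. For $p\in F\cap\T^{(1)}$, let $\vec e(p)$ be the edge through $p$, oriented by the coorientation at $p$. Let $i(p)$ be the position of $p$ among the points of $F$ on $\vec e(p)$, counted from the tail. The {\it color} of $p$, and of its two copies in $\FF$, is
$$i(p)+\epsilon(\vec e(p))\in\mathbb{Z}/2.$$
An arc is {\it bichromatic} if its ends have different colors.

\begin{lemma}
\label{lem:color}
The ends of a crossing segment have different colors. Each normal arc of $F$ is bichromatic with probability at most $1/2$.
\end{lemma}

\begin{proof}
If $p$ and $q$ are the ends of a crossing segment, then $\vec e(p)=\vec e(q)$ and $|i(p)-i(q)|=1$. This proves the first assertion.

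Now let $p$ and $q$ be the ends of the $k$th normal arc from a corner of a face. They are the $k$th points from that corner on two sides of the face. The coorientation points away from the corner at both of them, or toward it at both. If $\vec e(p)\neq\vec e(q)$, then the two colors are independent and uniform. If $\vec e(p)=\vec e(q)$, and this edge meets $F$ in $m$ points, then $i(p)$ and $i(q)$ both equal $k$ or both equal $m+1-k$. In this case the colors agree.
\end{proof}

Call an edge of $\FF$ {\it bad} if it lies on a hexagon, or if it is bichromatic and lies on a crossing rectangle. All other edges of $\FF$ are {\it good}. By Lemma~\ref{lem:color}, the two edges of $\FF$ on a crossing rectangle are both good or both bad. Let $G\subset\FF$ be the graph dual to the bad edges: it has a vertex in each 2-cell with a bad side, and an edge across each bad edge.

A corner of a tetrahedron is {\it occupied} if some normal triangle of $F$ cuts it off. Let $n\leq4t$ be the number of occupied corners.

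\begin{lemma}
\label{lem:G}
Every component of $G$ has $\chi\leq0$. The bits can be chosen so that $-\chi(G)\leq n/2$.
\end{lemma}

\begin{proof}
A triangle on a crossing block has zero or two bichromatic sides, and a triangle on any other block has no bad side. A 2-cell on a core has at least two sides on hexagons. So every vertex of $G$ has valence at least two, which proves the first assertion. Moreover, only the vertices on cores contribute to
$$-\chi(G)=\sum_v\bigl(\tfrac12\deg v-1\bigr).$$
We distribute this sum among the corners of the tetrahedra.

In a tetrahedron without quadrilaterals, each corner corresponds to a triangle of the core. This triangle lies in $\FF$ exactly when the corner is occupied, and then it contributes $1/2$.

In a tetrahedron with quadrilaterals, each corner corresponds to a triangle of a prism, and hence to a rectangle of that prism. The sides on hexagons give valence two to each 2-cell of $\FF$ on the prism. So a corner contributes $1$ if its rectangle has bad edges, namely $1/2$ at the triangle and $1/2$ at the quadrilateral, and it contributes $0$ otherwise. At an unoccupied corner the rectangle is outer and has no bad edge. At an occupied corner it has bad edges with probability at most $1/2$, by Lemma~\ref{lem:color}.

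Hence the expected value of $-\chi(G)$ is at most $n/2$.
\end{proof}

Fix bits as in Lemma~\ref{lem:G}. Let $X$ be the graph formed by all the vertices and all the good edges of $\FF$. The segments that end on a given component of $X$ all have the same type. Together with the rectangles on the edges of that component, they form an $I$-bundle over a connected graph. Any two of these bundles are equal or disjoint. Thicken them to disjoint regular neighborhoods in $N$. Each neighborhood is an $I$-bundle $W\to\Sigma$ over a compact connected surface with boundary. Its $\del I$-bundle is $W\cap\del N$, and it meets $\T^{(1)}$ in finitely many fibers, which are segments.

The components of the surfaces $W\cap\FF$ are called {\it regions}. They are regular neighborhoods of the components of $X$, and each is outer, returning or crossing. We take them so thin that two regions have disjoint images in $F$ whenever the corresponding components of $X$ do.

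Cut $\FF$ into {\it pieces} along the boundary curves of all the regions. A piece is a region, a regular neighborhood of a component of $G$, or a disk inside a 2-cell with no bad side. Call a piece {\it large} if it is not contained in a disk in $\FF$. If $R$ is large, then each inessential curve of $\del R$ bounds a disk on the side away from $R$. Let $\wh R$ be the union of $R$ and these disks.

The surfaces $\wh R$ are exactly the components obtained by cutting $\FF$ along the essential boundary curves alone. Indeed, in such a component the maximal disks bounded by the remaining curves are disjoint, and removing them leaves one piece, which is large. It follows that $\pi_1(\wh R)$ is the image of $\pi_1(R)$ in $\pi_1(F)$, that a piece is large if and only if this image is nontrivial, and that
\begin{equation}
\label{eq:sum}
\chi(R)\leq\chi(\wh R)\leq0,\qquad\quad 2\chi(F)=\sum_{R\text{ large}}\chi(\wh R).
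\end{equation}

\begin{lemma}
\label{lem:outer}
The sum of $-\chi(\wh R)$ over the large outer regions is at most $\chi_-(L)$.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_k$ be these regions. Their bundles are products, whose other ends are disjoint subsurfaces $R_1',\dots,R_k'$ of the interior of $L$. Let $L'$ be the union of the components of $L$ that meet $\bigcup R_i'$. Every component of the closure of $L'\setminus\bigcup R_i'$ contains a curve of some $\del R_i'$, so it has $\chi\leq0$ unless it is a disk. Let $d$ be the number of disks. They are bounded by $d$ distinct curves of $\bigcup\del R_i'$. The corresponding curves of $\bigcup\del R_i$ are trivial in $\pi_1(M)$, and hence inessential in $F$. Therefore
$$-\chi_-(L)\leq\chi(L')\leq d+\sum\chi(R_i)\leq\sum\chi(\wh R_i).\qedhere$$
\end{proof}

To deal with the returning regions we make the following assumption for the rest of the section:

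\medskip
\noindent$(*)$\quad No two-sided essential annulus in $M|F$ has both boundary curves on $F_+$, or both on $F_-$.
\medskip

Let $W\to\Sigma$ be the bundle of a returning region, and let $w\colon\pi_1(\Sigma)\to\mathbb{Z}/2$ be the homomorphism that records whether it is twisted over a loop. We regard $\Sigma$ as the zero section of $W$.

\begin{clm}
\label{clm:trivial}
Every simple closed curve $\gamma\subset\Sigma$ with $w(\gamma)=0$ is trivial in $\pi_1(M)$.
\end{clm}

\begin{proof}
Suppose that $\gamma$ is nontrivial. It is homotopic into $F$, so it has infinite order. If $\gamma$ is one-sided, we may therefore replace it by the boundary of its regular neighborhood. So assume that $\gamma$ is two-sided, and isotope it in $\Sigma$ until the annulus $A$ over it meets $\T^{(1)}$ in exactly one segment $s$. This annulus is two-sided and incompressible. By~$(*)$ it has a boundary compressing disk $\Delta$.

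Move $A$ slightly to the side away from $\Delta$, and extend $\Delta$ to follow it. Now $A$ misses $\T^{(1)}$. Write $\del\Delta=a\cup b$, where $a$ is a spanning arc of $A$ and $b\subset F$. Thicken $\Delta$ to $\Delta\times I$, with $a\times I\subset A$ and $b\times I\subset F$. Boundary compression of $A$ gives the disk
$$E=\mathrm{cl}\bigl(A\setminus(a\times I)\bigr)\cup(\Delta\times\del I).$$
Its boundary bounds a disk $D\subset F$. The band $b\times I$ is not in $D$, since otherwise $D$ would contain the essential curves $\del A$. Hence $B=D\cup(b\times I)$ is an annulus with $\del B=\del A$. The original boundary curves of $A$ meet $b$ and miss $\del B$, so they lie in $B$. In particular, $B$ contains the ends of $s$.

Swap $D$ for $E$, and then isotope across the ball $\Delta\times I$. The result is $(F\setminus B)\cup A$, which has smaller weight than $F$. This is a contradiction.
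\end{proof}

\begin{lemma}
\label{lem:returning}
Every large returning region $R$ has $\chi(\wh R)=0$.
\end{lemma}

\begin{proof}
Let $W\to\Sigma$ be the bundle of $R$. The surface $\Sigma$ is a regular neighborhood of a wedge of circles $x_1,\dots,x_k$. If $w(x_i)=0$, then $x_i$ is trivial in $\pi_1(M)$ by Claim~\ref{clm:trivial}. Suppose that $w(x_i)=w(x_j)=1$ with $i\neq j$. At least one of the two smoothings of $x_i\cup x_j$ at the wedge point is a single simple closed curve, and it represents $x_ix_j$ or $x_ix_j^{-1}$. By the claim, $x_i=x_j^{\pm1}$ in $\pi_1(M)$.

So the image of $\pi_1(W)$ in $\pi_1(M)$ is cyclic. It contains $\pi_1(\wh R)$, and hence $\wh R$ is an annulus or a M\"obius band.
\end{proof}

Combining these estimates, we obtain:

\begin{pro}
\label{pro:count}
Assume~$(*)$. Then, summing over the large crossing regions,
$$\sum-\chi(\wh R)\ >\ -2\chi(F)-2t-\chi_-(L).$$
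\end{pro}

\begin{proof}
Consider the sum in~(\ref{eq:sum}) with its sign reversed. By Lemma~\ref{lem:G}, the large neighborhoods of components of $G$ contribute at most $-\chi(G)\leq n/2$. By Lemmas~\ref{lem:outer} and~\ref{lem:returning}, the outer regions contribute at most $\chi_-(L)$ and the returning regions contribute nothing. So the crossing regions contribute at least $-2\chi(F)-n/2-\chi_-(L)$. This suffices if $n<4t$.

If $n=4t$, then the normal triangles nearest the corners form a copy of $L$ in $F$. Since $F$ is connected, $F\cong L$. The right side of the inequality is then $\chi_-(L)-2t$, which is negative by Lemma~\ref{lem:L}, while the left side is nonnegative.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:fiber}}
\label{sec:main}

We keep the notation of Section~\ref{sec:setup}. The bundle of a crossing region is a product $R\times I$, with one end $R\subset F_+$ and the other end $R'\subset F_-$. No good edge in a crossing region is bichromatic, so all the vertices in such a region have the same color. We call it the color of the region. By Lemma~\ref{lem:color}, $R$ and $R'$ have different colors.

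Crossing regions of different colors have disjoint images in $F$. Indeed, the corresponding components of $X$ are subgraphs of one graph in $F$, and they have no common vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $\chi(F)<0$, and by Lemma~\ref{lem:swap} we may put $F$ in the position of Section~\ref{sec:setup}. If~$(*)$ fails, then there is an essential annulus whose boundary curves lie on the same copy of $F$. They are disjoint there, so $F$ is strongly cylindrical.

If~$(*)$ holds, then by Proposition~\ref{pro:count} there is a crossing region $R$ with $\chi(\wh R)<0$. Choose a two-sided simple closed curve $\alpha\subset\wh R$ that is nontrivial in $\pi_1(\wh R)$, and isotope it into $R$. The annulus $\alpha\times I$ in the bundle of $R$ is incompressible, because $\alpha$ is nontrivial in $\pi_1(M)$. It is boundary incompressible, because it joins $F_+$ to $F_-$. Its boundary curves lie in crossing regions of different colors, so they are disjoint in $F$. Thus $F$ is strongly cylindrical.

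In case~(1) we have $-\chi(F)\geq2t>t+\frac12\chi_-(L)$ by Lemma~\ref{lem:L}. In case~(2) we have $-\chi(F)\geq t$ and $\chi_-(L)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fiber}]
Take $t=t(M)$. Since $\chi(F)<0$, the manifold $M$ is irreducible. So disk swaps on $F$ are realized by isotopies, and $F$ is still a fiber in the position of Section~\ref{sec:setup}. Condition~$(*)$ holds, since a two-sided incompressible annulus in $F\times I$ with boundary in one end is boundary parallel. Also $\chi_-(L)=0$.

For a pair $R,R'$ as above, the product structure gives a homeomorphism $R\to R'$ that is homotopic in $M$ to the inclusion. Hence $R$ is large if and only if $R'$ is, and in that case the homeomorphism extends to $\wh R\to\wh{R'}$. By Proposition~\ref{pro:count}, the sum of $-\chi(\wh R)$ over the large crossing regions in $F_+$ exceeds $-\chi(F)-t$. For one of the two colors, the regions of that color therefore contribute more than $g(F)-1-t/2$. Let $Y$ be the union of those $\wh R\subset F_+$ of this color that have $\chi(\wh R)<0$, and let $Y'$ be the union of the corresponding $\wh{R'}$.

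We check that $Y$ and $Y'$ are disjoint in $F$. Let $\wh{R_1}\subset Y$ and $\wh{R_2'}\subset Y'$. The regions $R_1$ and $R_2'$ are disjoint, as their colors differ. Since $R_2'$ is connected and large, it also misses the disks attached to $R_1$. Since $\wh{R_1}$ is connected and lies in no disk, it in turn misses the disks attached to $R_2'$.

Finally, $M|F=F\times I$ and $F$ is aspherical, so the homeomorphism $Y\to Y'$ is homotopic in $F$ to $\phi|_Y$, for the appropriate choice of coorientation. Homotopic $\pi_1$-injective embeddings of a surface whose components have negative Euler characteristic have isotopic images (apply~\cite{Epstein} to the boundary curves). So $\phi(Y)$ is isotopic to $Y'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

We use two known results.
\begin{itemize}
\item (Frigerio, Martelli and Petronio~\cite{FMP}.) For every $g\geq2$ there is a compact orientable manifold $Q_g$ that has an ideal triangulation with $g$ tetrahedra and one edge. It is hyperbolic with connected geodesic boundary of genus $g$. In particular it contains no essential sphere, disk, annulus or torus.
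\item (Matveev~\cite[Theorem~2.2.4]{Matveev}.) Suppose that a compact orientable hyperbolic manifold with nonempty geodesic boundary has an almost simple spine with $k$ true vertices. Then it has a special spine with at most $k$ true vertices, and dually a triangulation by at most $k$ truncated tetrahedra.
\end{itemize}
Here a spine is {\it almost simple} if the link of each point embeds in the complete graph on four vertices, and a {\it true vertex} is a point whose link is that whole graph.

Let $S_g$ be the spine of $Q_g$ dual to the one-edge triangulation. It has $g$ true vertices and one 2-cell, and $Q_g$ is the mapping cylinder of the natural map $r\colon\del Q_g\to S_g$.

\begin{lemma}
\label{lem:theta}
There is a theta graph $\theta\subset\del Q_g$ whose regular neighborhood $P$ is a once-holed torus, such that attaching $\theta\times I$ to $S_g$ by $r\colon\theta\times\{0\}\to S_g$ gives an almost simple polyhedron with at most $g+7$ true vertices.
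\end{lemma}

\begin{proof}
The truncation triangles form a triangulation of $\del Q_g$ with two vertices. Its two dual polygons are mapped by $r$ onto the 2-cell of $S_g$, one from each side. Choose an edge $e_0$ joining the two vertices. Every other edge determines a cycle in its union with $e_0$, and these cycles generate $H_1(\del Q_g;\mathbb{Z}/2)$. So two of them, coming from edges $e_1$ and $e_2$, have odd intersection number. The regular neighborhood $P$ of $e_0\cup e_1\cup e_2$ is orientable and not planar, and $\chi(P)=-1$. Thus it is a once-holed torus.

Delete $e_0$ if it has a free end, and split any vertex of valence four into two of valence three. This gives a trivalent spine $\theta$ of $P$, which is a theta graph because $P$ is not planar. It crosses the dual 1-skeleton in at most three points, which we may assume to have distinct images under $r$. It meets the two polygons in trees whose numbers of leaves are $(3,3)$, $(2,4)$ or $(0,4)$, where $0$ indicates the empty set.

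In the first two cases, identify the two polygons by $r$. The leaves of the first tree divide the boundary of the polygon into arcs. Omit an arc that contains the largest number of leaves of the second tree, and isotope the first tree, fixing its leaves, so that it runs alongside the remaining arcs. The two trees then cross at most twice. So in all cases $r(\theta)$ has at most two double points.

The resulting polyhedron is almost simple. Its new true vertices are the points where $r(\theta)$ crosses the singular graph of $S_g$, the images of the vertices of $\theta$, and the double points. There are at most $3+2+2$ of these.
\end{proof}

Apply the lemma to $Q_g$ and to a separate copy of $Q_2$. A once-holed torus has only one theta spine up to homeomorphism, so we can glue the two copies of $P$ by a homeomorphism that matches the theta graphs. Let
$$M=Q_g\cup_PQ_2.$$
This manifold is orientable. Collapsing the two mapping cylinders away from $P$, and then collapsing $P$ to $\theta$, shows that $S_g\cup(\theta\times I)\cup S_2$ is a spine of $M$. It is almost simple and has at most $(g+7)+(2+7)=g+16$ true vertices.

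The next lemma is a case of Myers' gluing lemma~\cite{Myers}, combined with hyperbolization. We include the argument.

\begin{lemma}
\label{lem:simple}
$M$ is hyperbolic with totally geodesic boundary.
\end{lemma}

\begin{proof}
By Thurston's theorem~\cite{Thurston82} it suffices to exclude essential spheres, disks, annuli and tori. Since $P$ is $\pi_1$-injective on both sides, $M$ is irreducible. Put $c=\del P$. Suppose that $S$ is an essential disk or, if there is none, an essential annulus or torus. Choose $S$ to minimize $(|\del S\cap c|,|S\cap P|)$ lexicographically. The usual innermost circle and outermost arc arguments show that no circle of $S\cap P$ bounds a disk in $S$ or in $P$, that no arc of $S\cap P$ cuts a disk from $P$, and that $\del S$ and $c$ form no bigon in $\del M$.

Suppose that some component $E$ of $S$ cut along $P$ is a disk. Then $\del E$ bounds a disk $E'$ in $\del Q_g$ or $\del Q_2$. An outermost arc of $c\cap E'$ would contradict the preceding paragraph, so $E'$ misses $c$. But then $E=S$ and $E'\subset\del M$, so $S$ is not essential.

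Hence no component is a disk. Since $Q_g$ and $Q_2$ are atoroidal, $P$ cuts $S$ along circles into incompressible annuli. Each of these is parallel to an annulus $B$ in $\del Q_g$ or $\del Q_2$ with $\del B\cap c=\emptyset$. If $B$ misses $P$, then $S$ is boundary parallel. Otherwise $B\subset P$ or $c$ is a core of $B$. In either case, pushing the region of parallelism across $P$ reduces $|S\cap P|$, a contradiction.
\end{proof}

Matveev's theorem now gives $t(M)\leq g+16$. Let $F$ be a copy of $\del Q_g$ pushed into the interior of $Q_g$. It separates $M$ into a copy of $Q_g$ and the manifold
$$V=(F\times I)\cup_PQ_2,$$
where $F=F\times\{0\}$ and $P\subset F\times\{1\}$. The group $\pi_1(F)$ is a proper subgroup of $\pi_1(V)=\pi_1(F)*_{\pi_1(P)}\pi_1(Q_2)$, and it injects into $\pi_1(Q_g)$. So $F$ is incompressible and not boundary parallel.

There is no essential annulus in $Q_g$. Let $A\subset V$ be an incompressible annulus with $\del A\subset F$, isotoped to minimize $|A\cap P|$. A component of $A\cap Q_2$ would be an incompressible annulus, and hence parallel to an annulus $B\subset\del Q_2$ with $\del B\subset P$. Since $B$ cannot contain the once-holed torus $\del Q_2\setminus P$, we would have $B\subset P$, contrary to minimality. So $A\subset F\times I$, and $A$ is parallel into $F$ by~\cite[Corollary~3.2]{Waldhausen}. Thus $F$ is not cylindrical, which proves Theorem~\ref{thm:sharp}.

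\section{Proof of Theorem~\ref{thm:volume}}
\label{sec:volume}

Let $p=2g+1\geq5$ be prime, and put $\zeta=e^{2\pi i/p}$. Let $F$ be the compact Riemann surface of genus $g$ defined by $y^2=x^p-1$, and let $\rho(x,y)=(\zeta x,y)$. The surface
$$T=\{(z,y)\in\mathbb{C}^2: y^2=e^z-1,\ |z|\leq3\pi\}$$
is a double cover of a disk branched over three points, so it is a once-holed torus. It embeds in $F$ by $(z,y)\mapsto(e^{z/p},y)$. The image $\gamma$ of $\del T$ is an essential separating curve. Let $\tau_\gamma$ be the right Dehn twist about $\gamma$, let $\phi=\rho\tau_\gamma$, and let $M$ be the mapping torus of $\phi$.

\begin{lemma}
\label{lem:meets}
No essential simple closed curve $\alpha\subset F$ can be isotoped off $\phi(\alpha)$.
\end{lemma}

\begin{proof}
Since $\gamma$ separates, $\phi$ and $\rho$ have the same action on cohomology. The forms $\omega_k=x^{k-1}dx/y$, for $1\leq k\leq g$, are a basis of the holomorphic 1-forms, and $\rho^*\omega_k=\zeta^k\omega_k$. It follows that $\int\omega_k\wedge\overline{\omega_l}=0$ for $k\neq l$. It also follows that the characteristic polynomial of $\phi^2$ on $H_1(F;\mathbb{Q})$ is the $p$th cyclotomic polynomial, which is irreducible.

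For a nonzero real class $u=\sum(c_k\omega_k+\overline{c_k\omega_k})$ we have
$$\int_Fu\wedge\rho^*u=-2\sum_{k=1}^g|c_k|^2\sin\frac{2\pi k}{p}\int_Fi\,\omega_k\wedge\overline{\omega_k}\ <\ 0.$$
So every nonseparating curve has nonzero algebraic intersection number with its image under $\phi$.

Suppose that $\alpha$ separates and, after an isotopy of $\phi$, is disjoint from $\phi(\alpha)$. If the two curves are isotopic, then $\phi^2$ preserves the homology of each side of $\alpha$, contradicting irreducibility. Otherwise they cut $F$ into three surfaces $Y_0,Y_1,Y_2$ of positive genus, with $\del Y_1=\alpha$ and $\del Y_2=\phi(\alpha)$. The surface $\phi(Y_1)$ is either $Y_2$ or $Y_0\cup Y_1$, and the latter has too large a genus. So $\phi(Y_1)=Y_2$, and a nonseparating curve in $Y_1$ is disjoint from its image. We have just seen that this is impossible.
\end{proof}

Essential annuli in $F\times I$ are isotopic to vertical ones, so by Lemma~\ref{lem:meets} the fiber $F$ is not strongly cylindrical.

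\begin{lemma}
\label{lem:hyperbolic}
$M$ is hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meets}, $\phi$ is not reducible. Since $\rho^p=1$, the map $\phi^p$ is a product of $p$ right Dehn twists about essential separating curves. Smith proved that no nonempty product of this kind is isotopic to the identity; equivalently, no nontrivial Lefschetz fibration over $S^2$ has monodromy in the Torelli group~\cite[Appendix]{ABKP}. The Torelli group contains $\phi^p$ and is torsion free~\cite[Chapter~6]{FM}, so $\phi$ has infinite order. Hence $\phi$ is pseudo-Anosov, and $M$ is hyperbolic~\cite{Thurston82}.
\end{proof}

\begin{lemma}
\label{lem:filling}
There is a compact manifold $Z$, independent of $p$, whose boundary consists of three tori with fixed homology bases $(d_j,h)$, such that $M$ is the Dehn filling of $Z$ along $pd_1+h$, $pd_2+h$ and $pd_3+2h$.
\end{lemma}

\begin{proof}
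Let $\Pi\subset\mathbb{C}$ be a large closed disk with small open disks about $\pm i$ removed, chosen so that $y$ maps $T$ into its interior. Let $d_1,d_2$ be its inner boundary circles and $d_3$ its outer one, all oriented counterclockwise. The surface $F^\circ=y^{-1}(\Pi)$ is $F$ with three $\rho$-invariant open disks removed. Write the mapping torus of $\rho$ on $F^\circ$ as $F^\circ\times\mathbb{R}$ modulo $(q,s+1)\sim(\rho(q),s)$. The formula
$$((x,y),s)\longmapsto(y,\ \arg x+2\pi s/p)$$
defines a homeomorphism from it to $\Pi\times(\mathbb{R}/2\pi\mathbb{Z})$. Let $h$ be the class of the second factor. Since $x^p=y^2+1$, the boundary curves of $F^\circ\times\{0\}$ represent $pd_1+h$, $pd_2+h$ and $pd_3+2h$.

In these coordinates the surface $T\subset F^\circ\times\{0\}$ is the image of
$$(z,y)\longmapsto(y,\ \mathrm{Im}(z)/p).$$
This formula defines an embedding for every real $p\geq5$. Hence the knot $\gamma\subset\Pi\times S^1$, with the framing given by the fiber, is independent of $p$ up to isotopy. Composing the monodromy with $\tau_\gamma$ amounts to $\pm1$ surgery on this framed knot, with a sign that is independent of $p$. Let $Z$ be the result of that surgery on $\Pi\times S^1$. Restoring the three disks fills $Z$ along the stated slopes.
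\end{proof}

The volume of $M$ is a universal multiple of its Gromov norm, and the Gromov norm does not increase under Dehn filling~\cite[Sections~6.2 and~6.5]{ThurstonNotes}. By Lemma~\ref{lem:filling}, $\mathrm{vol}(M)$ is bounded independently of $p$.

Finally, fix a triangulation of $Z$ in which the $j$th boundary torus consists of two triangles, with edges $d_j$, $h$ and $d_j+h$. For coprime $a,b>0$, the filling along $ad_j+bh$ is realized by attaching a layered solid torus. Each layer is one step in the Farey tessellation, so the number of tetrahedra needed is at most the sum of the continued fraction coefficients of $a/b$ plus a universal constant; see~\cite{JS}. For our three slopes these sums are $p$, $p$ and $g+2$, with total $5g+4$. Hence $t(M)\leq5g+C$ for a constant $C$ independent of $g$, which proves Theorem~\ref{thm:volume}.

\end{document}
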